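\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\rt}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\image}{\operatorname{image}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
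\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Uniform vanishing of Bockstein cohomology]{Uniform vanishing of Bockstein cohomology of associated graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\neq 0$ be a finitely generated module over a Noetherian local ring $A$. We show that there is an integer $c$ such that, for every proper ideal $I$ and every $n\geq c$, the first non-zero Bockstein cohomology module $BH^i(G_{I^n}(M))$ occurs at $i=\grade(I,M)$. In particular, if $M$ is \CM\ and $I$ is an ideal of definition, then all Bockstein cohomology below the dimension vanishes. In that case we find the optimal bound for $n$ in terms of the reduction number. For ideals in pseudo-rational rings we find the optimal bound in terms of the analytic spread. We also disprove Puthenpurakal's conjecture that $BH^1$ has finite length.
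\end{abstract}

\maketitle

\section*{Introduction}
Let $(A,\m)$ be a Noetherian local ring, $I$ a proper ideal and $M\neq 0$ a finitely generated $A$-module. The \emph{associated graded module} $G=G_I(M)=\bigoplus_{k\geq 0}I^kM/I^{k+1}M$ often has smaller depth than $M$. Replacing $I$ by a large power need not repair this, even for a normal $\m$-primary ideal in a \CM\ ring; see \cite{HH}. Now $G$ is the quotient of the \emph{extended Rees module} $\bigoplus_{k\in\Z}I^kMt^k$ by the regular element $t^{-1}$. So its local cohomology with support in $G_I(A)_+$ carries \emph{Bockstein operators} $H^i(G)(-1)\rt H^{i+1}(G)$. They form a complex, whose cohomology $BH^i(G)$ was introduced by Puthenpurakal in \cite{PB}. Our aim is to show that, for large powers of $I$, Bockstein cohomology recovers all the depth that was lost, and to say how large the power has to be.

Suppose $M$ is \CM\ of dimension $d\geq 2$ and $I$ is an ideal of definition for $M$. It is shown in \cite[5.1]{PB} that $BH^i(G_{I^n}(M))=0$ for $i\leq 1$ and $n\gg 0$. The range is extended to $i\leq 2$ for normal ideals when $M=A$ and $d\geq 3$, see \cite[7.1]{PB}, and under conditions on Hilbert coefficients when $d=3$, see \cite[6.1]{PB}. No bound on $n$ is given there. In Theorem \ref{main} we prove, with no hypothesis on $A$, $M$ or $I$, that
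\[
\min\{\,i\mid BH^i(G_{I^n}(M))\neq 0\,\}=\grade(I,M)\quad\text{for all } n\geq c,
\]
where $c$ \emph{does not depend on $I$}. If $I$ is an ideal of definition, we determine all the Bockstein cohomology modules for $n\geq c$. The Matlis dual of $BH^i(G_{I^n}(M))$ is an associated graded module of the Matlis dual of $H^i_\m(M)$. In particular these two modules have the same length.

In two cases we obtain the best possible bound on $n$. In Theorem \ref{rational} we prove that if $M=A$ is pseudo-rational (for instance regular) and $I$ has analytic spread $l$, then the displayed equality holds for $n\geq l-1$. In Theorem \ref{red} we prove that if $M$ is \CM\ and $I$ is an ideal of definition with reduction number $r$, then it holds for $n\geq r-1$. This improves to $n\geq r-2$ when $M=A$ and $I$ is integrally closed. None of these three bounds can be lowered.

Let $e_i=e_i^I(M)$ denote the Hilbert coefficients of a \CM\ module $M$ of dimension $d\geq 2$, and let $\ell(-)$ denote length. The conditions in \cite[6.1]{PB} are that $e_2=0$, or that $M=A$, $I$ is integrally closed and $e_2=e_1-e_0+\ell(A/I)$. Vanishing for $n=1$ is obtained there when $d=2$, and when $d=3$, $M=A$, $I=\m$ and $e_2=e_1-e_0+1=3$; see \cite[3.5, 8.1]{PB}. It follows from Theorem \ref{hilb} that under either condition $BH^i(G_{I^n}(M))=0$ for all $i<d$ and \emph{all} $n\geq 1$, in every dimension.

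The only later work on these modules that we know of is \cite{PG}. It treats maximal \CM\ modules $M$ over certain isolated singularities. It shows that $BH^i(G_I(M))$ has finite length for $i<d$ if $A$ is Gorenstein, $I$ lies in a high power of $\m$ and $G_I(A)$ is generalized \CM. That statement concerns $n=1$ and is not contained in ours. In Theorem \ref{mcm} we prove that over any local ring one bound on $n$ gives vanishing for all maximal \CM\ modules and all $\m$-primary ideals.

Finally, it is conjectured in \cite[Section 5]{PB} that $BH^1(G_I(M))$ has finite length whenever $M$ is \CM\ of dimension $d\geq 2$ and $I$ is an ideal of definition. In Theorem \ref{conj} we show that this is false for every $d\geq 2$.

Our proofs build on the module $\bigoplus M/I^kM$ and its behavior under the Veronese functor, which come from \cite{PR,PB}. The main new step is a comparison of the extended Rees module with a Koszul complex, up to a bounded power of $t^{-1}$. For this we adapt the method by which Ma, McDonald, R.G. and Schwede \cite{MMRS} proved the Brian\c{c}on-Skoda theorem, and we combine it with Huneke's uniform Artin-Rees theorem \cite{Hu}.

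The paper is organized as follows. In section one we reduce questions on Bockstein cohomology to questions on the action of $t^{-1}$. Section two contains the comparison with the Koszul complex. We apply it to arbitrary modules in section three and to pseudo-rational rings in section four. Sections five and six treat \CM\ modules and are independent of sections two to four. In section seven we give the remaining examples.

\section{Bockstein cohomology and the action of $t^{-1}$}
Throughout, $(A,\m)$ is a Noetherian local ring, $M\neq 0$ is a finitely generated $A$-module and $n$ is a positive integer. In this section we fix notation and give the criteria for vanishing and non-vanishing that are used later.

\begin{s}\label{defn}
Let $I\subseteq\fa\subseteq\m$ be ideals. Set $u=t^{-1}$, $\R(I)=A[It,u]$ and $\R(I,M)=\bigoplus_{k\in\Z}I^kMt^k$, where $I^k=A$ for $k\leq 0$. We write $H^i(-)$ for local cohomology with support in the ideal $(u,\fa,It)$ of $\R(I)$. On $u$-power torsion modules it agrees with local cohomology with support in $\fb=(\fa,It)$. Let $G=G_I(M)$. The connecting maps of
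\begin{equation}\label{bock}
0\rt G\rt \big(\R(I,M)/u^2\R(I,M)\big)(-1)\rt G(-1)\rt 0
\end{equation}
are the Bockstein operators $\beta^i\colon H^i(G)(-1)\rt H^{i+1}(G)$. Put
\[
BH^i_\fa(G)=\ker(\beta^i(1))/\image(\beta^{i-1}).
\]
This depends only on the radical of $\fa+\ann M$. For $\fa=I$ it is the module $BH^i(G)$ of \cite{PB}. We take $\fa=I$ when $\fa$ is not mentioned. If $I$ is an ideal of definition for $M$, that is, if $\ell(M/IM)<\infty$, then $BH^i(G)=BH^i_\m(G)$.
\end{s}

\begin{s}\label{W}
Let $L=M[t,t^{-1}]/\R(I,M)=\bigoplus_{k\geq 1}M/I^kM$. This is $L^I(M)(-1)$ in the notation of \cite{PR,PB}. Set
\[
W^i=W^i(I,M)=H^i(L)\cong H^{i+1}(\R(I,M)).
\]
The isomorphism holds because $u$ is invertible on $M[t,t^{-1}]$. Each element of $W^i$ is killed by a power of $u$. We need three further properties.

(a) $W^i(I^n,M)=\bigoplus_k W^i(I,M)_{nk}$, and the element $u$ of $\R(I^n)$ acts on it as $u^n$. To see this, compute both sides with the \v{C}ech complex on generators of $\fa$ and the elements $(ft)^n$, where $f$ runs over generators of $I$.

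(b) The formation of $W^i$ commutes with flat local extensions of $A$. Also $W^i$ does not change if we write $A$ as a quotient of another local ring and replace $I$ and $\fa$ by their preimages.

(c) For $k\gg 0$ we have $W^i_k\cong H^i_\fa(M)$, and under these isomorphisms $u$ acts as the identity. Indeed, $\R(I,M)_{\geq 0}$ is finitely generated over $A[It]$, and the quotient of $\R(I,M)$ by it is $(It)$-torsion and lives in negative degrees. So $H^*_{(It)}(\R(I,M))_k=0$ for $k\gg 0$. By the composite functor spectral sequence, $H^*_\fb(\R(I,M))_k=0$ for $k\gg 0$. It remains to note that $H^i_\fb(M[t,t^{-1}])=H^i_\fa(M)[t,t^{-1}]$.
\end{s}

The next result is the usual derived couple of a Bockstein exact couple.

\begin{proposition}\label{couple}
For every $i$ there is an exact sequence
\[
0\rt \frac{uW^{i-1}}{u^2W^{i-1}}(-1)\rt BH^i_\fa(G)\rt (0:_{uW^i}u)(1)\rt 0 .
\]
\end{proposition}
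\begin{proof}
The exact sequence $0\rt G\rt L(1)\xrightarrow{u}L\rt 0$ gives
\[
\cdots\rt W^{i-1}\xrightarrow{\delta}H^i(G)\xrightarrow{j}W^i(1)\xrightarrow{u}W^i\xrightarrow{\delta}H^{i+1}(G)\rt\cdots .
\]
The sequence (\ref{bock}) is its restriction $0\rt G\rt(0:_Lu^2)(1)\rt(0:_Lu)\rt 0$. So $\beta=\delta\circ j$. Hence the cycles in $H^i(G)$ are the elements which $j$ sends into $uW^i$, and their image under $j$ is $(0:_{uW^i}u)(1)$. The kernel of $j$ is $\delta(W^{i-1})$, and the boundaries are $\delta(0:_{W^{i-1}}u)$. The quotient of these two modules is $W^{i-1}/(uW^{i-1}+(0:_{W^{i-1}}u))$. Multiplication by $u$ identifies it with $(uW^{i-1}/u^2W^{i-1})(-1)$.
\end{proof}

\begin{corollary}\label{crit}
\begin{enumerate}[\rm (1)]
\item If $u^cW^i=0$ for all $i<g$, then $BH^i_\fa(G_{I^n}(M))=0$ for all $i<g$ and $n\geq c$.
\item If $u^nW^i_{nk}\neq 0$ for some $k$, then $BH^i_\fa(G_{I^n}(M))\neq 0$. If this holds for all $k\ll 0$, then $BH^i_\fa(G_{I^n}(M))$ has infinite length.
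\item If $H^i_\fa(M)\neq 0$, then $BH^i_\fa(G_{I^n}(M))\neq 0$ for all $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Proposition \ref{couple} to $I^n$ and use \ref{W}(a). This gives (1). For (2), set $V=W^i(I^n,M)$ and $v=u^n$. A non-zero homogeneous element of $vV$, multiplied by a suitable power of $v$, gives a non-zero element of $(0:_{vV}v)$ of the same or lower degree. Finally (3) follows from (2) and \ref{W}(c).
\end{proof}

A degreewise form of (1), for $n=c=1$, occurs in the proof of the main theorem of \cite{PG}.

\section{Extended Rees modules and Koszul complexes}
In this section we show that the extended Rees module differs from a Koszul complex only by a bounded power of $u$.

\begin{s}\label{quoted}
We use the following known results.

(a) Let $S$ be a pseudo-rational local ring in the sense of \cite{LT}. In particular $S$ is a normal \CM\ domain. For every proper birational map $Y\rt\Spec S$, the map $S\rt\bR\Gamma(Y,\Oc_Y)$ has a left inverse in the derived category $D(S)$. See \cite[Section 3]{MMRS}, where the argument is credited to Kov\'acs. Regular local rings are pseudo-rational \cite[Section 4]{LT}.

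(b) (Uniform Artin-Rees.) Let $N\subseteq N'$ be finitely generated modules over a complete local ring. There is $h\geq 0$ with $I^kN'\cap N\subseteq I^{k-h}N$ for all ideals $I$ and all $k$. See \cite[4.12]{Hu}, or \cite{MMRS} for quasi-excellent rings of finite dimension.

(c) Let $C$ be a complex of modules on a scheme with at most $m$ non-zero homology sheaves, all killed by a global function $a$. Then $a^m$ is the zero endomorphism of $C$ in the derived category. This follows by induction from the truncation triangles; cf.\ \cite[Lemma 3.2]{Bh}.
\end{s}

\begin{s}\label{koszul}
Let $S$ be a local ring, $I\neq 0$ a proper ideal and $J=(f_1,\ldots,f_l)$ a reduction of $I$. Set $P=S[u,T_1,\ldots,T_l]$, a polynomial ring. Then $\R(I)$ is a finite $P$-algebra via $T_j\mapsto f_jt$. Let $K$ be the Koszul complex over $P$ on
\[
uT_1-f_1,\ \ldots,\ uT_l-f_l .
\]
There are natural maps $\epsilon\colon K\rt\R(I)$ and $\epsilon_M\colon K\otimes_SM\rt\R(I,M)$, for any finitely generated $S$-module $M\neq 0$.

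For complexes of $P$-modules let $H^i(-)$ denote local cohomology with support in $(u,\fa,T_1,\ldots,T_l)$. This agrees with \ref{defn}, because $J$ is a reduction of $I$. Let $g=\grade(\fa,M)$. The terms of $K\otimes_SM$ lie in homological degrees $0,\ldots,l$. They are sums of copies of $P\otimes_SM$, on which the ideal of support has grade $g+l+1$. Hence
\begin{equation}\label{depthK}
H^i(K\otimes_SM)=0\quad\text{for } i\leq g .
\end{equation}
\end{s}

\begin{theorem}\label{isog}
In the situation of \ref{koszul}, assume $S$ is pseudo-rational. Then there is a morphism $\psi\colon\R(I)\rt K$ in $D(P)$ with $\psi\epsilon=u^{l-1}$ and $\epsilon\psi=u^{l-1}$.
\end{theorem}

We pull $K$ back to the blowup and then descend by \ref{quoted}(a). This plan is taken from \cite{MMRS}, as is the use of \ref{quoted}(c), which is attributed there to Bhatt.

\begin{proof}
Let $Y$ be the blowup of $\Spec S$ along $I$, so that $I\Oc_Y=J\Oc_Y$ is invertible. Let $Z=Y\times_S\Spec P$, with projection $q\colon Z\rt\Spec P$. The sheaf $\B=\bigoplus_{k\in\Z}I^k\Oc_Y\,t^k$ is a quotient of $\Oc_Y[u,T_1,\ldots,T_l]$, and we regard it as a coherent sheaf on $Z$. We have natural maps
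\[
\epsilon'\colon q^*K\rt\B,\qquad \iota\colon\R(I)\rt\bR q_*\B,\qquad \eta\colon K\rt\bR q_*q^*K,
\]
and $\bR q_*(\epsilon')\circ\eta=\iota\circ\epsilon$. Form a triangle $C\rt q^*K\xrightarrow{\epsilon'}\B\rt C[1]$.

\textit{Claim:} The homology of $C$ lies in degrees $0,\ldots,l-2$ and is killed by $u$.

We check this over an affine open set $\Spec D$ of $Y$ on which some $f_j$, say $f_1$, generates $I\Oc_Y$. For $j\geq 2$ write $f_j=a_jf_1$ and set $T_j'=T_j-a_jT_1$. Then
\[
(uT_j-f_j)-a_j(uT_1-f_1)=uT_j' .
\]
So $q^*K$ is isomorphic to the Koszul complex on $uT_1-f_1,uT_2',\ldots,uT_l'$. The first element is regular, and $B=D[u,T_1]/(uT_1-f_1)=D[f_1t,u]$ is the ring of sections of $\B$. Let $(K',\partial)$ be the Koszul complex on the variables $T_2',\ldots,T_l'$ over $B[T_2',\ldots,T_l']$. It resolves $B$. Up to quasi-isomorphism, $\epsilon'$ is the augmentation $(K',u\partial)\rt B$. As $u$ is regular on $B$, we get
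\[
H_i(C)=\partial K'_{i+1}/u\,\partial K'_{i+1}.
\]
The claim follows, since $K'$ has length $l-1$.

By \ref{quoted}(c), $u^{l-1}$ is zero on $C$. So there is $\psi'\colon\B\rt q^*K$ in $D(Z)$ with $\psi'\epsilon'=u^{l-1}$. By flat base change and the projection formula, $\bR q_*q^*K\cong K\otimes_S\bR\Gamma(Y,\Oc_Y)$. So $\eta$ has a left inverse $\sigma$, by \ref{quoted}(a). Set $\psi=\sigma\circ\bR q_*(\psi')\circ\iota$. Then
\[
\psi\epsilon=\sigma\circ\bR q_*(\psi'\epsilon')\circ\eta=u^{l-1}.
\]
It follows that the $P$-linear endomorphism $\epsilon\psi-u^{l-1}$ of the module $\R(I)$ vanishes on $\image H_0(\epsilon)=\R(J)$. But $\R(I)/\R(J)$ is $u$-power torsion and $u$ is regular on $\R(I)$. So $\epsilon\psi=u^{l-1}$.
\end{proof}

We now pass from the ring to an arbitrary module.

\begin{theorem}\label{unif}
Let $S$ be a complete regular local ring and let $M$ be a finitely generated $S$-module. There is an integer $c$ such that the following hold for all $I$ and $J$ as in \ref{koszul} with $l\leq\dim S$.
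\begin{enumerate}[\rm (1)]
\item $u^c$ is zero on the cone of $\epsilon_M$ in $D(P)$.
\item For every $j$, the $u$-power torsion of $\Ext^j_P(\R(I,M),P)$ is killed by $u^c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\F$ be a finite free resolution of $M$ and let $\F^*=\Hom_S(\F,S)$. Let $\E$ denote either $\F$ or $\F^*$, indexed homologically. Choose one integer $h$ as in \ref{quoted}(b) for all the inclusions $\partial\E_{i+1}\subseteq\E_i$. Set $a=h+\dim S$. These numbers do not depend on $I$ or $J$.

The degree $k$ part of $\R(I)\otimes_S\E$ is $I^k\E$. If the class of a cycle $z\in I^k\E_i$ is $u$-power torsion, then $z\in\partial\E_{i+1}$, and so $z\in\partial(I^{k-h}\E_{i+1})$. Thus
\begin{equation}\label{tors}
u^h \text{ kills the $u$-power torsion of } H_i(\R(I)\otimes_S\E).
\end{equation}
By Theorem \ref{isog},
\begin{equation}\label{kercoker}
u^{l-1}\text{ kills the kernel and cokernel of } H_i(K\otimes_S\E)\rt H_i(\R(I)\otimes_S\E).
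\end{equation}

(1) The map $\epsilon_M$ is the composite
\[
K\otimes_SM\simeq K\otimes_S\F\rt\R(I)\otimes_S\F\rt\R(I,M).
\]
On homology the last map is surjective, and it is bijective after inverting $u$. By (\ref{tors}) its kernel is killed by $u^h$. Together with (\ref{kercoker}), this shows that $u^a$ kills the kernel and cokernel of each $H_i(\epsilon_M)$. The homology modules of the cone are $\coker H_0(\epsilon_M)$ and $\ker H_i(\epsilon_M)$ for $0\leq i\leq l$. By \ref{quoted}(c), $u^b$ is zero on the cone, where $b=a(\dim S+2)$.

(2) By what we just proved, $u^b$ kills the kernel of
\[
\Ext^j_P(\R(I,M),P)\rt\Ext^j_P(K\otimes_S\F,P).
\]
The Koszul complex is self-dual, so the target is a homology module of $K\otimes_S\F^*$. By (\ref{tors}) and (\ref{kercoker}) its $u$-power torsion is killed by $u^a$. So $c=a+b$ works for both assertions.
\end{proof}

\section{Asymptotic Bockstein cohomology of an arbitrary module}
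In this section we prove our main result. Let $(-)^\vee$ denote the Matlis dual over the completion $\widehat A$. A descending filtration $\{N_k\}_{k\in\Z}$ of a module $N$ is \emph{$I$-stable} if $N_k=N$ for $k\ll0$ and $IN_k\subseteq N_{k+1}$ for all $k$, with equality for $k\gg0$.

\begin{theorem}\label{main}
Let $(A,\m)$ be a Noetherian local ring and let $M\neq0$ be a finitely generated $A$-module. There is an integer $c$ such that the following hold for every proper ideal $I$.
\begin{enumerate}[\rm (1)]
\item For every ideal $\fa$ with $I\subseteq\fa\subseteq\m$ and every $n\geq c$,
\[
\min\{\,i\mid BH^i_\fa(G_{I^n}(M))\neq0\,\}=\grade(\fa,M).
\]
\item For every $i$ there is an $I$-stable filtration $\{N_k\}$ of $H^i_\m(M)^\vee$ such that
\[
\big(BH^i_\m(G_{I^n}(M))_{-k-1}\big)^\vee\cong N_{nk}/N_{n(k+1)}\quad\text{for all } n\geq c \text{ and } k\in\Z.
\]
In particular, for $n\geq c$ the modules $BH^i_\m(G_{I^n}(M))$ and $H^i_\m(M)$ have the same length, finite or infinite.
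\end{enumerate}
\end{theorem}
\begin{proof}
We first find $c$, independent of $I$ and $\fa$, such that
\begin{align}
u^cW^i&=0 &&\text{for } i<\grade(\fa,M),\label{low}\\
u^cW^i&=u^{c+1}W^i &&\text{for all } i,\text{ if }\fa=\m.\label{div}
\end{align}
By \ref{W}(b) we may replace $A$ by the completion of $A[X]_{\m A[X]}$. We may then replace it by a complete regular local ring $S$ which maps onto it with non-zero kernel. These changes do not involve $I$. Now $I\neq0$ and the residue field is infinite. So $I$ has a reduction generated by $l\leq\dim S$ elements. Let $c$ be as in Theorem \ref{unif}.

Let $i<\grade(\fa,M)$. By (\ref{depthK}), $W^i=H^{i+1}(\R(I,M))$ embeds in the local cohomology of the cone of $\epsilon_M$. So (\ref{low}) follows from Theorem \ref{unif}(1).

If $\fa=\m$, then the ideal of support is a maximal ideal of the regular ring $P$. Let $E$ be the injective hull of its residue field. By local duality $W^i\cong\Hom_P(U,E)$, where $U=\Ext^j_P(\R(I,M),P)$ and $j=\dim S+l-i$. Under this isomorphism $u^mW^i$ corresponds to $\Hom_P(U/(0:_Uu^m),E)$. So (\ref{div}) follows from Theorem \ref{unif}(2).

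We return to the original ring. Assertion (1) follows from (\ref{low}) and Corollary \ref{crit}(1),(3).

For (2) take $\fa=\m$. Completion does not change $W^i$, so we may assume $A$ is complete. Set $\Delta=u^cW^i$. By (\ref{div}) we have $u\Delta=\Delta$, and by \ref{W}(c) we have $\Delta_k=H^i_\m(M)$ for $k\gg0$. Put $N_k=(\Delta_{-k})^\vee$. The surjections $u\colon\Delta_{-k}\rt\Delta_{-k-1}$ give inclusions $N_{k+1}\subseteq N_k$, and $N_k=H^i_\m(M)^\vee$ for $k\ll0$. The module $W^i$ is Artinian, being local cohomology of a finitely generated $\R(I)$-module at a maximal ideal. By graded Matlis duality \cite[3.6.17]{BH}, $\bigoplus_kN_kt^k$ is a finitely generated $\R(I)$-module. So the filtration is $I$-stable.

Let $n\geq c$, $V^i=W^i(I^n,M)$ and $v=u^n$. By (\ref{div}) and \ref{W}(a) we have $vV^{i-1}=v^2V^{i-1}$ and $vV^i=\bigoplus_k\Delta_{nk}$. Proposition \ref{couple} gives
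\[
BH^i_\m(G_{I^n}(M))_{-k-1}\cong\ker\big(\Delta_{-nk}\xrightarrow{u^n}\Delta_{-n(k+1)}\big).
\]
The dual of this module is $N_{nk}/N_{n(k+1)}$. The statement on lengths follows, since $\bigcap_kN_k=0$ by Krull's intersection theorem.
\end{proof}

In part (2) the support $\m$ cannot be replaced by $I$.

\begin{example}
Let $\kappa$ be a field, $A=\kappa[x,y]_{(x,y)}$ and $I=(x^2,xy)$. Then $H^2_I(A)=0$. We claim that $BH^2(G_{I^n}(A))\neq0$ for all $n$.

As $H^2_I(A)=0$, the module $U=H^2_{(It)}(\R(I))$ is a quotient of $W^1$. The \v{C}ech complex on $x^2t,xyt$ shows that $U_k$ has as $\kappa$-basis the monomials $x^{k+a}y^bt^k$ with $a,b<0$ and $a+b\geq k$. Taking $k=-3n$, $a=-n-1$ and $b=-1$, we see that $u^nU_{-3n}\neq0$.

Set $U'=\bigoplus_kU_{nk}$. If $BH^2(G_{I^n}(A))=0$, then $u^nU'=u^{2n}U'$ by Proposition \ref{couple}. As $U'$ vanishes in positive degrees, this forces $u^nU'=0$, a contradiction.
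\end{example}

\section{Pseudo-rational rings}
The constant in Theorem \ref{main} depends on uniform Artin-Rees numbers and is not explicit. When $M=A$ is pseudo-rational these are not needed.

\begin{theorem}\label{rational}
Let $(A,\m)$ be a pseudo-rational local ring, for instance a regular local ring. Let $0\neq I\subseteq\fa\subseteq\m$ be ideals and let $l$ be the analytic spread of $I$. Then
\[
BH^i_\fa(G_{I^n}(A))=0\quad\text{for all } i<\height\fa \text{ and all } n\geq l-1 .
\]
In particular this holds for all $n\geq\dim A-1$.
\end{theorem}
\begin{proof}
The ring $A[X]_{\m A[X]}$ is again pseudo-rational, see \cite[Section 2, Example (c)]{LT}. So we may assume that $I$ has a reduction generated by $l$ elements. By Theorem \ref{isog}, multiplication by $u^{l-1}$ on $W^i=H^{i+1}(\R(I))$ factors through $H^{i+1}(K)$. By (\ref{depthK}) the latter is zero for $i<\grade(\fa,A)=\height\fa$. Now apply Corollary \ref{crit}(1).
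\end{proof}

For $l\leq2$ the theorem covers all $n$. The next example shows that the bound is optimal for every $l\geq3$.

\begin{example}\label{sharp-reg}
Let $A=\kappa[[x_1,\ldots,x_d]]$, $3\leq l\leq d$ and $p=3l-3$. Set
\[
\p=(x_1,\ldots,x_l),\qquad \q=(x_1^{p-1},\ldots,x_l^{p-1}),\qquad I=\q\p .
\]
A monomial $x_1^{a_1}\cdots x_l^{a_l}$ lies in $\q^k$ if and only if $\sum\lfloor a_j/(p-1)\rfloor\geq k$. It follows that $I^k=\p^{pk}$ for $k\geq l(p-2)$. In particular $I$ has analytic spread $l$.

Let $n\leq l-2$ and $w=x_1^{(p-1)(n-1)}(x_1\cdots x_l)^{p-2}$. Then $w\notin\q^n$, so $w\notin I^n$. On the other hand
\[
\deg w=p(n+l-1)-(n-1+2l)\geq2np .
\]
So $wI^k\subseteq I^{2n+k}$ for $k\gg0$. Thus $w$ defines an element of $W^0_{2n}$ which is not killed by $u^n$. By Corollary \ref{crit}(2), $BH^0(G_{I^n}(A))\neq0$ for $n=1,\ldots,l-2$.
\end{example}

\begin{remark}
Let $\wt{I^2}$ be the Ratliff-Rush closure of $I^2$. The existence of a monomial ideal in two, three or four variables with $\wt{I^2}\nsubseteq I$ is left open in \cite[3.8]{PB}. The case $l=3$ above gives one in three or more variables: $I=(x^5,y^5,z^5)(x,y,z)$ and $w=(xyz)^4$. In two variables there is none, by the Brian\c{c}on-Skoda theorem \cite{LT}.
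\end{remark}

\section{Cohen-Macaulay modules and reduction numbers}
In this section we prove two results on \CM\ modules.

\begin{theorem}\label{red}
Let $M$ be a \CM\ $A$-module of dimension $d\geq1$ and let $I$ be an ideal of definition for $M$. Suppose $I^{r+1}M=JI^rM$, where $J\subseteq I$ is generated by $d$ elements. Then
\[
BH^i(G_{I^n}(M))=0\quad\text{for all } i<d\text{ and all } n\geq r-1 .
\]
If $M=A$ and $I$ is integrally closed, then this holds for all $n\geq r-2$.
\end{theorem}

\begin{theorem}\label{mcm}
Let $(A,\m)$ be a local ring of dimension $d\geq1$. There is an integer $c$ such that $BH^i(G_{I^n}(M))=0$ for all $i<d$, all $n\geq c$, all $\m$-primary ideals $I$ and all maximal \CM\ $A$-modules $M$.
\end{theorem}

\begin{s}\label{filt}
After passing to $A/\ann M$ if necessary, we are in the following situation: $\dim A=d$, the module $M$ is maximal \CM, $I$ is $\m$-primary and $J=(x_1,\ldots,x_d)$ is a reduction of $I$. Let $s=1$. If $M=A$ and $I$ is integrally closed, we also allow $s=2$. Set
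\[
F_k=F_k(M)=\begin{cases}I^kM&\text{if } k\leq s,\\ J^{k-s}I^sM&\text{if } k\geq s.\end{cases}
\]
For $s=1$ this $J$-stable filtration is familiar from the theory of Sally modules \cite{Va}.

We have $F_k\cap JM=JF_{k-1}$ for all $k\geq1$. This is obvious unless $k=s=2$. In that case it is the equality $I^2\cap J=JI$ of Huneke and Itoh; see \cite[Theorem 1]{It1}. Also $x_1,\ldots,x_d$ is $M$-regular. So by the Valabrega-Valla criterion \cite[Chapter 1]{RV}, the initial forms of $x_1,\ldots,x_d$ are a regular sequence on $\bigoplus_kF_k/F_{k+1}$.

For $c\geq0$ consider the condition
\begin{equation}\label{sand}
I^{k+c}M\subseteq F_k(M)\quad\text{for all } k .
\end{equation}
\end{s}

\begin{lemma}\label{sandwich}
If {\rm(\ref{sand})} holds, then $BH^i(G_{I^n}(M))=0$ for all $i<d$ and $n\geq c$.
\end{lemma}
\begin{proof}
Let $\R(F)=\bigoplus_kF_kt^k$, an $\R(J)$-submodule of $\R(I,M)$. By (\ref{sand}), multiplication by $u^c$ on $\R(I,M)$ factors through $\R(F)$. We may compute $H^*(-)$ with support in $(u,x_1t,\ldots,x_dt)$. By \ref{filt} these $d+1$ elements are a regular sequence on $\R(F)$. So $H^{i+1}(\R(F))=0$ for $i<d$, and hence $u^cW^i=0$ for $i<d$. Apply Corollary \ref{crit}(1).
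\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
Let $c=\max\{r-s,0\}$. For $k\geq s$ we have
\[
I^{k+c}M=J^{k-s}I^{s+c}M\subseteq F_k .
\]
For $k<s$ the inclusion is trivial. So (\ref{sand}) holds and Lemma \ref{sandwich} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mcm}]
We may assume that $A$ is complete with infinite residue field. It suffices to find $c$ with $I^{k+c}\subseteq J^k$ for all $k$, all $I$ and all reductions $J$ of $I$, for then (\ref{sand}) holds for every $M$. This is a non-reduced form of the uniform Brian\c{c}on-Skoda theorem. We claim no novelty for it; see the introduction of \cite{MMRS} for work of this kind. Here is a derivation.

Let $\n$ be the nilradical. The uniform Brian\c{c}on-Skoda theorem \cite[4.13]{Hu} gives $b$ such that $\overline{\q^{k+b}}\subseteq\q^k$ for all $k$ and all ideals $\q$ of the complete reduced ring $A/\n$. So $I^{k+b}\subseteq J^k+\n$. Let $h$ be as in \ref{quoted}(b) for $\n\subseteq A$. Then for $k\geq0$
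\[
I^{k+h+b}\subseteq J^{k+h}+(I^{k+h}\cap\n)\subseteq J^k+I^k\n .
\]
By induction $I^{k+m(h+b)}\subseteq J^k+I^k\n^m$. Choose $m$ with $\n^m=0$ and take $c=m(h+b)$.
\end{proof}

\section{Bounds in terms of Hilbert coefficients}
Recall that the Hilbert coefficients $e_i=e_i^I(M)$ are defined by
\[
\ell(M/I^{k+1}M)=\sum_{i=0}^d(-1)^ie_i\binom{k+d-i}{d-i}\quad\text{for } k\gg0 .
\]
The result of this section is the following.

\begin{theorem}\label{hilb}
Let $M$ be a \CM\ $A$-module of dimension $d\geq2$ and let $I$ be an ideal of definition for $M$. Then $BH^i(G_{I^n}(M))=0$ for all $i<d$ in each of the following cases.
\begin{enumerate}[\rm (1)]
\item $n>e_2$.
\item $M=A$, the ideal $I$ is integrally closed and $n>e_2-e_1+e_0-\ell(A/I)$.
\item $M=A$, $I=\m$ and $n\geq e_0-3$.
\end{enumerate}
\end{theorem}

The point is that condition (\ref{sand}) can be tested modulo a generic element of $J$.

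\begin{s}\label{generic}
Keep the situation of \ref{filt}, with $d\geq2$. Let $z_1,\ldots,z_d$ be variables and set
\[
A'=A[z_1,\ldots,z_d]_{\m A[z_1,\ldots,z_d]},\qquad y=\sum_jz_jx_j,\qquad B=A'/(y),\qquad N=M\otimes_AB .
\]
Then $N$ is a maximal \CM\ $B$-module of dimension $d-1$, and $JB=(x_2,\ldots,x_d)B$ is a reduction of $IB$.

The associated primes of $G_I(M)\otimes_AA'$ are extended from $G_I(A)$. If one of them contains the initial form of $y$, then it contains those of all the $x_j$, and hence all elements of positive degree. So $y$ is superficial for $M\otimes_AA'$. It is also regular on this module. Therefore $e_i^{IB}(N)=e_i^I(M)$ for $i<d$; see \cite[Chapter 1]{RV}.

If $M=A$ is complete and $I$ is integrally closed, then $IB$ is integrally closed. This is the theorem of Itoh and Hong-Ulrich \cite{HU} that the integral closure of an ideal of height at least two, here $J$, commutes with factoring out a generic element of the ideal.
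\end{s}

\begin{proposition}\label{descent}
In the situation of \ref{generic}, the map $M/F_k(M)\rt N/F_k(N)$ is injective for all $k$. In particular, if {\rm(\ref{sand})} holds for $N$, then it holds for $M$.
\end{proposition}
\begin{proof}
Let $\kappa=A/\m$ and $E=\bigoplus_kF_k(M)/F_{k+1}(M)$. This is a finitely generated graded module over $A[T]=A[T_1,\ldots,T_d]$, where $T_j$ acts as $x_j$. It is killed by a power of $\m$, and $T_1,\ldots,T_d$ is $E$-regular. So $E$ is \CM\ of dimension $d$, and its only associated prime is $\m A[T]$. It follows that $Q=(0:_E\m)$ is a torsion-free $\kappa[T]$-module.

The form $y^*=\sum z_jT_j$ is regular on $E'=E\otimes_AA'$. So $\bigoplus_kF_k(N)/F_{k+1}(N)=E'/y^*E'$, and it suffices to show that $E\rt E'/y^*E'$ is injective.

Suppose it is not. Then its kernel contains a non-zero element $w$ of $Q$. Write $w=y^*w'$. As $y^*$ is regular, $w'$ lies in $(0:_{E'}\m)=Q\otimes_\kappa\kappa(z)$. Choose a $\kappa[T]$-linear map $\phi\colon Q\rt\kappa[T]$ with $\phi(w)\neq0$. Then $y^*$ divides $\phi(w)$ in $\kappa(z)[T]$. Since $d\geq2$, the coefficients $z_1,\ldots,z_d$ of $y^*$ have no common factor. By Gauss's lemma $y^*$ divides $\phi(w)$ in $\kappa[z,T]$. This is impossible, as $\phi(w)$ does not involve the $z_j$.
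\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
We may assume that the residue field is infinite and that we are in the situation of \ref{filt}. By Lemma \ref{sandwich} it suffices to verify (\ref{sand}) for a suitable $c$. At any stage we may complete the ring. An $\m$-primary integrally closed ideal stays integrally closed under these extensions.

For (1) and (2) we take $s=1$. By \ref{generic} and Proposition \ref{descent} we may assume $d=2$. Define the Ratliff-Rush filtration $\{\wt M_k\}$ by $\wt M_k/I^kM=W^0_k$, and set $\sigma_j=\ell(\wt M_{j+1}/J\wt M_j)$. Then
\begin{equation}\label{sigma}
e_1=\sum_{j\geq0}\sigma_j\qquad\text{and}\qquad e_2=\sum_{j\geq1}j\sigma_j .
\end{equation}
For $M=A$ this is \cite[Theorem 3]{It2}. We recall the standard argument, which works for modules. As $L/H^0(L)$ has no $(Jt)$-torsion, $(\wt M_j:_MJ)=\wt M_{j-1}$. So the Koszul complex on $x_1,x_2$ gives an exact sequence
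\[
0\rt M/\wt M_{j-1}\rt(M/\wt M_j)^2\rt JM/J\wt M_j\rt0 .
\]
Since $\ell(M/JM)=e_0$, the second difference of the function $j\mapsto\ell(M/\wt M_{j+1})$ is $e_0-\sigma_j$ for $j\geq0$. Also $\wt M_j=I^jM$ for $j\gg0$, by \ref{W}(c). Summing twice gives (\ref{sigma}).

(1) Let $c=e_2+1$. By (\ref{sigma}), $\sigma_j=0$ for $j\geq c$. So for $k\geq0$
\[
I^{k+c}M\subseteq\wt M_{k+c}=J^k\wt M_c\subseteq F_k .
\]

(2) Here $\wt M_1=I$, because $\wt M_1$ is integral over $I$. So $\sigma_0=e_0-\ell(A/I)$. Let $c=e_2-e_1+e_0-\ell(A/I)+1$. By (\ref{sigma}), $c-1=\sum_{j\geq2}(j-1)\sigma_j$. Hence $\sigma_j=0$ for $j\geq c+1$. So for $k\geq1$
\[
I^{k+c}\subseteq\wt M_{k+c}=J^{k-1}\wt M_{c+1}\subseteq J^{k-1}I=F_k .
\]

(3) We take $s=2$ and $c=\max\{e_0-3,0\}$. By Proposition \ref{descent} it suffices to verify (\ref{sand}) when $d=1$. Then for every principal reduction $(x)$ of $\m$ we have
\[
\ell(\m^j/\m^{j+1})=e_0-\ell(\m^{j+1}/x\m^j).
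\]
So $\m^{e_0}$ is generated by at most $e_0$ elements. By the Eakin-Sathaye theorem \cite{ES}, $\m^{e_0}=x\m^{e_0-1}$ for some $x$. By the displayed formula the same holds for a generator of $J$. Now (\ref{sand}) follows as in the proof of Theorem \ref{red}, with $r=e_0-1$.
\end{proof}

The bound in (3) is optimal, by Example \ref{curves} below. We do not know whether the bounds in (1) and (2) are optimal when they exclude $n=1$.

\section{Bockstein cohomology of infinite length}
In this section we show that Theorem \ref{red} is sharp, and we disprove the conjecture in \cite[Section 5]{PB}.

\begin{theorem}\label{conj}
For every $d\geq2$ there are a \CM\ local ring $(A,\m)$ of dimension $d$ and an $\m$-primary ideal $I$ such that $BH^1(G_I(A))$ has infinite length. For $d=2$ one can take $I=\m$. For $d\geq3$ one can take $A$ regular.
\end{theorem}

We need two examples. The device of adjoining variables in the first is taken from \cite[4.4]{PB}. Let $\kappa$ be a field.

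\begin{example}\label{curves}
Let $r\geq3$ and $e=r+1$. Let $(B,\n)$ be the subring $\kappa[[x,y,z]]$ of $\kappa[[\tau]]$, where
\[
x=\tau^e,\qquad y=\tau^{e+1},\qquad z=\tau^{e^2-e-1}.
\]
Let $\q=(x,y)$, and let $\fc$ be either $\q$ or $\n$. For $k\geq r$ the ideal $\q^k$ contains $\tau^{ek},\ldots,\tau^{ek+e-1}$. So $\fc^k=\tau^{ek}\kappa[[\tau]]$ for $k\geq r$. Hence $\fc^{r+1}=x\fc^r$ and $z\fc^r\subseteq\fc^{2r-1}$. Thus $z$ defines an element of $W^0(\fc,B)_{r-1}$. As $e^2-e-1$ is not in the semigroup generated by $e$ and $e+1$, we have $z\notin\q$ and $z\notin\n^2$. Therefore
\[
u^{r-2}W^0(\q,B)\neq0\qquad\text{and}\qquad u^{r-3}W^0(\n,B)\neq0 .
\]

Let $d\geq2$. Let $A$ be the localization of $B[X_2,\ldots,X_d]$ at $(\n,X_2,\ldots,X_d)$. It is \CM\ of dimension $d$ and multiplicity $r+1$. Set $I=(\fc,X_2,\ldots,X_d)$ and $J=(x,X_2,\ldots,X_d)$. Then $I^{r+1}=JI^r$. The ring $\R(I)$ is a localization of the polynomial ring $\R(\fc)[T_2,\ldots,T_d]$, where $T_j=X_jt$. So
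\[
W^{d-1}(I,A)\cong W^0(\fc,B)\otimes_\kappa H^{d-1}_{(T_2,\ldots,T_d)}(\kappa[T_2,\ldots,T_d]).
\]
The second factor is non-zero in all degrees $\leq1-d$. By Corollary \ref{crit}(2), the module $BH^{d-1}(G_{I^n}(A))$ has infinite length in the following cases:
\begin{enumerate}[\rm (a)]
\item $\fc=\q$ and $n\leq r-2$;
\item $\fc=\n$, so that $I=\m$, and $n\leq r-3=e_0-4$.
\end{enumerate}
So both bounds in Theorem \ref{red}, and the bound in Theorem \ref{hilb}(3), are optimal in every dimension $d\geq2$.

For fixed $d$ these rings are all quotients of one regular local ring. So the constant in Theorem \ref{main} must depend on $M$, and not only on the ring.
\end{example}

\begin{example}\label{monomial}
Let $d\geq3$, let $A=\kappa[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$ and let
\[
I=(x_1^5)+(x_2^4,\ldots,x_d^4)\m .
\]
Then $(x_1^5,\ldots,x_d^5)$ is a reduction of both $I$ and $\m^5$. Consider the submodule $Q=\bigoplus_{k\geq1}\m^{5k}/I^k$ of $L$. As $\R(\m)$ is \CM, \ref{W}(a) gives $H^i(L/Q)=W^i(\m^5,A)=0$ for $i<d$. So $W^1=H^1(Q)$.

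For $j\geq2$ we have $x_j^{20k}\m^{5k}=(x_j^4\m)^{5k}\subseteq I^{5k}$. Thus $(x_j^5t)^{4k}$ kills $Q_k$. Hence $H^1(Q)=\coker(Q\rt Q_\theta)$, where $\theta=x_1^5t$. In particular $W^1_k=(Q_\theta)_k$ for $k\leq0$.

Let $w$ be the class of $x_1^4x_2^3x_3^3$ in $Q_2$. Then $\theta^muw$ is the class of $x_1^{5m+4}x_2^3x_3^3$ in $Q_{m+1}$. It is non-zero for all $m\geq0$, because
\[
I^{m+1}\subseteq(x_1^{5m+5},x_2^4,\ldots,x_d^4).
\]
So $uw\neq0$ in $Q_\theta$. Multiplying by negative powers of $\theta$, we get $uW^1_k\neq0$ for all $k\leq0$. By Corollary \ref{crit}(2), $BH^1(G_I(A))$ has infinite length.
\end{example}

\begin{proof}[Proof of Theorem \ref{conj}]
For $d=2$ use Example \ref{curves}(b) with $r=4$ and $n=1$. Here $B=\kappa[[\tau^5,\tau^6,\tau^{19}]]$. For $d\geq3$ use Example \ref{monomial}.
\end{proof}

\begin{remark}
By Theorem \ref{hilb}(3), a counterexample with $M=A$ and $I=\m$ must have multiplicity at least five. By Theorem \ref{rational}, a counterexample with $M=A$ regular must have dimension at least three. The examples above attain both values.
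\end{remark}

\end{document}
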